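# Inverse energy flux and cluster formation in the rotor model of two-dimensional turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rotor model of Friedrich and Friedrich consists of pairs of equal point vortices joined by overdamped springs. Its inverse cascade was inferred from simulations and from an approximate treatment of two strongly damped rotors. We derive the energy flux for any number of widely separated rotors, of any signs and at any damping rate, with an error bound that is uniform per rotor. The flux is directed upscale and is independent of scale between the size and the spacing of the rotors. For generic like-signed circulations, we prove that every dilute system of size $L$ forms a cluster within a time of order $L^6$, and that this exponent is sharp. A weaker form of clustering is proved for $N$ identical rotors unless $3N+1$ is a square. We also correct the attraction law of two rotors.

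## I. Introduction

In two-dimensional turbulence, energy injected at small scales travels to large ones [1]. The dynamical explanation proposed by Kraichnan [2] is vortex thinning: a large-scale strain stretches small vortices and takes up the energy they lose. This picture is supported by the experiments and simulations of Chen et al. [3] and by Eyink's gradient expansion [4]. Deriving the sign of the transfer from equations of motion is much harder. Nguyen [5] recently did so for the Navier–Stokes equations near one special event, the self-similar collapse of three vortices.

Friedrich and Friedrich [6] built thinning into point vortex dynamics by replacing each vortex with a rotor, a pair of equal vortices whose distance relaxes to $D_0$ at a rate $\gamma$. Their simulations show clustering and a growth of energy at large scales. For two rotors at distance $R$, with $\gamma$ much larger than the rotation frequency, they obtained

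$$\dot R=-\frac{(\Gamma_1+\Gamma_2)^2}{(2\pi)^2}\,\frac{D_0^2}{\gamma R^5}\,a, \tag{1}$$

where $a$ is the mean of a squared sine, equal to $1/2$ for uniform rotation. Kleineberg and Friedrich [7] related the model to instanton equations. It is also the subject of a thesis by Motz [8], which we have not been able to consult in full. We know of no proof of an upscale flux or of clustering in this model.

The aim of this article is to prove both for $N$ rotors. Let $\Omega_k$ be the rotation frequency of rotor $k$ and $|S_k|$ the strain rate that the others produce at its center. The mean flux $\Pi$ and the mean change of the angular impulse $I$ of the centers turn out to be

$$\Pi=\frac1{2\pi}\sum_k\Gamma_k^2\mu_k|S_k|^2,\qquad \dot I=-D_0^2\sum_k\Gamma_k\mu_k|S_k|^2,\qquad \mu_k=\frac{\gamma}{\gamma^2+4\Omega_k^2}, \tag{2}$$

up to controlled errors. No assumption is made on the motion of the centers, which may be chaotic. The method is averaging by near-identity corrections [9], and the mechanism resembles tidal friction in binary stars [10].

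Sections II and III set up the equations and average them. The flux is calculated in section IV. Section V determines when all strains can vanish at once, which is needed for the clustering results of section VI. Pairs and polygons are solved in section VII.

## II. The rotor equations in center and shape variables

We work in the unbounded complex plane with $N\ge2$ rotors and $\gamma>0$. Rotor $k$ has vortices of circulation $\Gamma_k\neq0$ at $x_k$ and $y_k$, and length $r_k=|x_k-y_k|$. The model of [6] is

$$\dot x_k=\frac\gamma2(D_0-r_k)\frac{x_k-y_k}{r_k}+\frac{i\Gamma_k}{2\pi(\bar x_k-\bar y_k)}+\overline{U_k(x_k)},\qquad U_k(w)=\sum_{j\ne k}\frac{\Gamma_j}{2\pi i}\left(\frac1{w-x_j}+\frac1{w-y_j}\right), \tag{3}$$

together with the equation obtained by exchanging $x_k$ and $y_k$. The first term is the spring. The other two, which we call advection, are Kirchhoff's equations for $2N$ vortices and conserve energy, linear impulse and angular impulse.

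Lengths are measured in units of $D_0/2$, so that $\Omega_k=\Gamma_k/(\pi D_0^2)=\Gamma_k/4\pi$. We write

$$x_k=z_k+\zeta_k,\quad y_k=z_k-\zeta_k,\quad \zeta_k=e^{\eta_k+i\varphi_k},\quad \xi_k=e^{2i\varphi_k},\quad z_{kj}=z_k-z_j.$$

With $f_k=[U_k(x_k)-U_k(y_k)]/(2\bar\zeta_k)$, Eq. (3) becomes

$$\dot\eta_k=\operatorname{Re}f_k-\gamma(1-e^{-\eta_k}),\qquad \dot\varphi_k=\Omega_ke^{-2\eta_k}-\operatorname{Im}f_k,\qquad \dot{\bar z}_k=\tfrac12[U_k(x_k)+U_k(y_k)]. \tag{4}$$

Thus $\sigma_k=\operatorname{Re}f_k$ is the rate at which advection stretches rotor $k$.

The springs do not move the centers, so $\sum_k\Gamma_kz_k$ is constant. Since advection conserves $\sum_k\Gamma_k(|z_k|^2+|\zeta_k|^2)$, the angular impulse $I=\sum_k\Gamma_k|z_k|^2$ obeys exactly

$$\dot I=-2\sum_k\Gamma_ke^{2\eta_k}\sigma_k. \tag{5}$$

## III. Averaging over the rotation of widely separated rotors

Our small parameter $\epsilon$, the closest distance $d$ and the complex strain $S_k$ are defined by

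$$\epsilon^2=\max_k\sum_{j\ne k}|z_{kj}|^{-2},\qquad d=\min_{j\neq k}|z_{kj}|,\qquad S_k=\frac i\pi\sum_{j\ne k}\frac{\Gamma_j}{z_{kj}^2}. \tag{6}$$

A packing estimate gives $d^{-2}\le\epsilon^2\le Cd^{-2}\ln N$. In this section and the next, constants may depend on $\gamma$ and on upper and lower bounds for the $|\Omega_k|$. They do not depend on $N$ or on the state.

By a *slow function of order $n$* we mean a sum of monomials in the $z_{kj}^{\pm1}$ and $\bar z_{kj}^{\pm1}$, each with a bounded number of factors, whose absolute values add up to $O(\epsilon^n)$. For small $\epsilon$ and all $|\eta_j|\le1$, the multipole expansion in appendix A gives

$$f_k=S_k\xi_k+4i\xi_k\sum_{j\ne k}\Omega_j\frac{\zeta_k^2+3\zeta_j^2}{z_{kj}^4}+O(\epsilon^6),\qquad \frac{\dot z_{kj}}{z_{kj}}=\beta_{kj}+O(\epsilon^4), \tag{7}$$

where $\beta_{kj}$ is slow of order 2. Consequently $\dot\epsilon=O(\epsilon^3)$ almost everywhere, and a slow function of order $n$ has derivative $O(\epsilon^{n+2})$. Moreover, $\dot S_k$ is a slow function of order 4 plus $O(\epsilon^6)$.

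We first control the rotor lengths. From $|f_k|\le C_1\epsilon^2$ and Eq. (4),

$$\frac{d}{dt}|\eta_k|\le C_1\epsilon^2-\frac\gamma2|\eta_k|\qquad(|\eta_k|\le1).$$

For $\epsilon$ below a small constant $\epsilon_*$, the ratio $Y=|\eta_k|/\epsilon^2$ therefore satisfies $\dot Y\le C_1-\gamma Y/4$. We call a state *dilute* if

$$\epsilon\le\epsilon_*,\qquad |\eta_k|\le(8C_1/\gamma)\,\epsilon^2\quad\text{for all }k. \tag{8}$$

A solution can leave this set only through $\epsilon=\epsilon_*$. Widely separated rotors at their rest length are dilute. If initially only $|\eta_k|\le1$ holds, they become dilute within a time $O(\ln\epsilon^{-1})$, during which the distances change by a fraction $O(\epsilon^2\ln\epsilon^{-1})$.

Along dilute solutions we write $A\simeq B$ if

$$A-B=\dot G+O(\epsilon^6)$$

for a function of the state $G=O(\epsilon^4)$. For sums over all rotors, both bounds carry a factor $N$. If $Q$ is slow of order 4, then $\frac d{dt}(Q\xi_k^n)=2in\Omega_kQ\xi_k^n+O(\epsilon^6)$. Hence

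$$Q\,\xi_k^n\simeq0\qquad(n=\pm1,\pm2). \tag{9}$$

By Eqs. (7) and (8), $f_k=q_k+p_k+O(\epsilon^6)$, where

$$q_k=S_k\xi_k,\qquad p_k=4i\sum_{j\ne k}\Omega_j\frac{\xi_k^2+3\xi_j\xi_k}{z_{kj}^4}.$$

We drop the index $k$ for a moment. Eq. (9) gives $\dot S\xi\simeq0$ and $q^2\simeq0$, while Eq. (4) gives

$$\dot q=\dot S\xi+2iq\,(\Omega-2\Omega\eta-\operatorname{Im}q)+O(\epsilon^6).$$

Taking the imaginary part and using $2\operatorname{Re}q\operatorname{Im}q=\operatorname{Im}(q^2)$, we find

$$\operatorname{Re}q\simeq\frac{\operatorname{Im}\dot q}{2\Omega}+2\eta\operatorname{Re}q. \tag{10}$$

The last term arises because a stretched rotor turns more slowly and so spends more time in the stretching direction. To evaluate it, we use

$$0\simeq\frac d{dt}(\eta q)=(2i\Omega-\gamma)\eta q+\tfrac12(q^2+|S|^2)+O(\epsilon^6),$$

which yields

$$\eta q\simeq\frac{|S|^2}{2(\gamma-2i\Omega)},\qquad \eta\operatorname{Re}q\simeq\tfrac12\mu|S|^2. \tag{11}$$

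For a function $\chi$ with bounded $C^2$ norm on $[-1,1]$, we have $\chi(\eta)\sigma=\chi(0)\operatorname{Re}(q+p)+\chi'(0)\,\eta\operatorname{Re}q+O(\epsilon^6)$. Eqs. (10) and (11) then give the central relation

$$\chi(\eta_k)\sigma_k\simeq\left[\chi(0)+\tfrac12\chi'(0)\right]\mu_k|S_k|^2+\chi(0)\left[\frac{\operatorname{Im}\dot q_k}{2\Omega_k}+\operatorname{Re}p_k\right]. \tag{12}$$

It remains to treat $p_k$. Its $\xi_k^2$ terms are removed by Eq. (9). For the others,

$$\frac d{dt}\frac{\xi_j\xi_k}{z_{kj}^4}=2i(\Omega_j+\Omega_k)\frac{\xi_j\xi_k}{z_{kj}^4}+O(\epsilon^2|z_{kj}|^{-4}). \tag{13}$$

Thus $p_k\simeq0$ if the sums $\Omega_j+\Omega_k$ are bounded away from zero. Rotors with opposite circulations, as in the mixed simulations of [6], are resonant. However, the resonance cancels in the combination that enters the flux. For all circulations, Eq. (13) gives

$$\sum_k\Omega_k^2p_k\simeq12i\sum_{j<k}\Omega_j\Omega_k(\Omega_j+\Omega_k)\frac{\xi_j\xi_k}{z_{kj}^4}\simeq0. \tag{14}$$

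## IV. The energy flux

We filter the vorticity with $\phi_\ell(x)=\ell^{-2}\phi(x/\ell)$, where $\phi\geq0$ is a fixed smooth radial kernel of unit mass supported in $|x|\le1/2$. Up to the usual constant from the far field, the filtered flow has the kinetic energy

$$E_\ell=-\frac1{4\pi}\sum_{\alpha,\beta}\Gamma_\alpha\Gamma_\beta\,g_\ell(|w_\alpha-w_\beta|),\qquad g_\ell=\phi_\ell*\phi_\ell*\ln|\cdot|,$$

where the $w_\alpha$ are the $2N$ vortex positions. The flux $\Pi_\ell$ is the rate of change of $E_\ell$ due to advection alone. It is positive when energy moves upscale.

Let $m(s)$ be the mass of $\phi*\phi$ in the disc of radius $s$. By Newton's theorem, $rg_\ell'(r)=m(r/\ell)$, and $g_\ell(r)=\ln r$ for $r\ge\ell$. Suppose that vortices of different rotors are at least $\ell$ apart. Then $E_\ell$ differs from the Kirchhoff energy by

$$\frac1{2\pi}\sum_k\Gamma_k^2\,[\ln r_k-g_\ell(r_k)]+\text{const}.$$

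Advection conserves the Kirchhoff energy, so we obtain the exact formula

$$\Pi_\ell=\frac1{2\pi}\sum_k\Gamma_k^2\,[1-m(r_k/\ell)]\,\sigma_k. \tag{15}$$

The flux at these scales is therefore entirely due to the stretching of rotors.

Now start from any dilute state with $\epsilon(0)=\epsilon_0\le\epsilon_*/2$. We fix a smooth weight $W\ge0$ of unit integral supported in $(0,1)$, and define

$$\langle A\rangle=\frac1T\int_0^TW(t/T)A(t)\,dt,\qquad T=\tau\epsilon_0^{-2}.$$

By Eq. (7), the constant $\tau$ can be chosen so that no $|z_{kj}|$ changes by more than ten percent in this time. The solution then stays dilute, and Eq. (15) holds throughout for $\ell\le d(0)/2$.

We apply Eqs. (12) and (14) with $\chi(\eta)=1-m(D_0e^\eta/\ell)$, whose $C^2$ norm is bounded uniformly in $\ell$. Integration by parts gives $\langle\dot G\rangle=O(N\epsilon_0^4/T)$. Two integrations by parts, with $q_k=\dot q_k/(2i\Omega_k)+O(\epsilon^4)$ inserted between them, give $\langle\dot q_k\rangle=O(\epsilon_0^2/T^2+\epsilon_0^4/T)$. This proves the flux law.

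*For any number of rotors, any signs of the circulations, any $\gamma>0$ and all $\ell\le d(0)/2$,*

$$\langle\Pi_\ell\rangle=\frac{b(D_0/\ell)}{2\pi}\sum_k\frac{\gamma\,\Gamma_k^2}{\gamma^2+4\Omega_k^2}\,\langle|S_k|^2\rangle+O(N\epsilon_0^6),\qquad b(s)=1-m(s)-\tfrac12sm'(s). \tag{16}$$

*The constant in the error is independent of $N$, $\ell$ and the initial state.*

The factor $b$ vanishes for $\ell\le D_0$ and equals $1+O(D_0^2/\ell^2)$ for $\ell\gg D_0$. The flux thus sets in at the rotor size and has a plateau for $D_0\ll\ell\le d/2$. There it is a sum of squared strains with positive coefficients, as for a negative eddy viscosity.

## V. Configurations without strain

The plateau in Eq. (16) vanishes only if the centers are *strain-free*, that is,

$$\sum_{j\ne k}\frac{\Gamma_j}{z_{kj}^2}=0\quad\text{for all }k. \tag{17}$$

This can happen. The regular pentagon of equal vortices is a known example [11]. From here on, $N$ and the circulations are fixed, and constants may depend on them.

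We call the circulations *regular* if no subset of two or more rotors, taken alone, has a strain-free configuration. In that case all configurations satisfy

$$\sum_k|S_k|^2\ge c\,d^{-4},\qquad c>0. \tag{18}$$

Otherwise, by scaling, there would be a sequence of configurations with $d=1$ and all $S_k\to0$. Pass to a subsequence in which the closest pair is always the same, one of its members sits at the origin, and every center either converges or tends to infinity. The convergent centers number at least two, and their limits form a strain-free subset. This contradicts regularity.

*i.) Generic circulations:*

We show that almost all circulations are regular. We use the principle that a vanishing sum cannot have a unique dominant term, which has been applied to vortex equilibria in [12].

The 2-adic absolute value on $\mathbb Q$ extends to a multiplicative absolute value $\|\cdot\|$ on $\mathbb C$ with $\|x+y\|\le\max(\|x\|,\|y\|)$ [13]. Equality holds whenever $\|x\|\neq\|y\|$. Suppose that the $\Gamma_j$ are nonzero rationals with pairwise different $\|\Gamma_j\|$, and that some subset is strain-free. Within this subset put

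$$A_{kj}=\|\Gamma_j\|/\|z_{kj}\|^2,$$

and call $(k,j)$ maximal if $A_{kj}$ has the largest value. Among maximal pairs choose $j$ with the largest $\|\Gamma_j\|$. For this $j$, choose a maximal pair $(k,j)$ with the largest $\|\Gamma_k\|$.

By Eq. (17) there is a second maximal pair $(k,l)$ with $l\ne j$. The choice of $j$ gives $\|\Gamma_l\|<\|\Gamma_j\|$, and hence $\|z_{kl}\|<\|z_{kj}\|$. It follows that $\|z_{lj}\|=\|z_{kj}\|$, so $(l,j)$ is maximal too. The choice of $k$ now gives $\|\Gamma_l\|<\|\Gamma_k\|$. But then $A_{lk}>A_{kl}$, a contradiction. These circulations are therefore regular, and they are dense in $\mathbb R^N$.

The non-regular vectors in $\mathbb C^N$ form a finite union of projections of sets defined by polynomial equations and inequations. By Chevalley's theorem [14] such a set is constructible, so it either lies in an algebraic hypersurface or contains the complement of one. The dense family just found excludes the second possibility.

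*Hence all circulations outside the zero set of a nonzero polynomial are regular.* In particular, regularity holds on an open dense set of full measure. For regular circulations of any signs, Eqs. (16) and (18) show that the flux on the plateau is strictly positive, and of order $d^{-4}$, in every sufficiently dilute state.

*ii.) Equal circulations:*

*A strain-free configuration of $N$ equal vortices can exist only if $3N+1$ is a perfect square.* The resulting numbers $5,8,16,21,\dots$ are known as degrees of polynomials describing vortex equilibria with circulation ratio $-2$ [15,16], and we do not claim the criterion as new. A short proof uses a monodromy argument in the spirit of [17]. Consider

$$\psi''(z)=\frac34\sum_j\frac{1}{(z-z_j)^2}\,\psi(z).$$

With $x=z-z_k$, the sum equals $x^{-2}+s_k+O(x)$, where $s_k=\sum_{j\ne k}z_{kj}^{-2}$. A Frobenius series $\psi=x^{-1/2}\sum_{n\geq0} a_nx^n$ must satisfy

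$$n(n-2)a_n=\tfrac34s_ka_{n-2}+(\text{terms in }a_0,\dots,a_{n-3}).$$

If $s_k=0$, both $a_0$ and $a_2$ are free, so every solution changes sign around $z_k$. If this holds for all $k$, the monodromy around a large circle is $(-1)^N$ times the identity. Infinity is a regular singular point with exponents $\lambda_\pm=(1\pm\sqrt{3N+1})/2$. The eigenvalues $e^{2\pi i\lambda_\pm}$ must coincide, so $\sqrt{3N+1}$ is an integer.

In particular, equal circulations are regular for $N\le4$.

## VI. Formation of rotor clusters

Assume that no sum $\Gamma_j+\Gamma_k$ vanishes, so that $p_k\simeq0$. We insert Eq. (12) with $\chi=e^{2\eta}$ into Eq. (5) and move the time derivatives to the left. This gives a function of the state $\tilde I=I+O(d^{-2})$ with

$$\frac{d\tilde I}{dt}=-D_0^2\sum_k\Gamma_k\mu_k|S_k|^2+O(d^{-6}). \tag{19}$$

This holds at every instant at which the solution is dilute, so it can be used over arbitrarily long times.

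For the rest of this section all $\Gamma_k$ are positive; the negative case follows by reflection. We put the center of vorticity at the origin and define the size $L$ of the system by $I=L^2\sum_k\Gamma_k$, with $L_0=L(0)$.

*i.) Regular circulations:*

*There are constants $K$ and $C$ such that every dilute initial state reaches $d\le KD_0$ within a time $CL_0^6$.*

Choose $K$ so large that $d\ge KD_0$ implies $\epsilon<\epsilon_*$ and, by Eq. (18), that the first term in Eq. (19) is at least twice the error. Since $I\ge cd^2$, we may also require $\tilde I\ge cd^2/2$. As long as $d\ge KD_0$,

$$\frac{d\tilde I}{dt}\le-c'd^{-4}\le-c''\tilde I^{-2}.$$

The positive quantity $\tilde I^3$ then decreases at a rate of at least $3c''$. This cannot last longer than $\tilde I(0)^3/(3c'')\le CL_0^6$.

*ii.) Equal circulations:*

*Let $3N+1$ not be a square, and let $\theta>0$ be arbitrarily small. Every dilute initial state with sufficiently large $L_0$ reaches $d\le\theta L_0$ within a time $C_\theta L_0^6$.*

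While $d\ge\theta L_0$ and $L\le2L_0$, the rescaled centers $z_k/L_0$ stay in a compact set. By section V this set contains no strain-free configuration, so Eq. (19) gives $d\tilde I/dt\le-c_\theta L_0^{-4}$ for large $L_0$. The condition $L\le2L_0$ therefore persists, and positivity of $\tilde I$ bounds the time. The hypothesis holds for the value $N=200$ used in [6].

*iii.) Growth of the energy and sharpness of the time scale:*

Suppose that the rotors are initially spread out, $d(0)\ge\theta_0L_0$. Up to a constant, the Kirchhoff energy of the centers is $2h/\pi$, where

$$h=-\sum_{j<k}\Gamma_j\Gamma_k\ln(|z_{kj}|/L_0).$$

As long as $L\le2L_0$, all distances are $O(L_0)$, and so

$$h(t)-h(0)\ge\Gamma_{\min}^2\ln\frac{L_0}{d(t)}-C(\theta_0). \tag{20}$$

The energy of the centers thus grows by an arbitrarily large amount, as $L_0\to\infty$ in case *i.)* and as $\theta\to0$ in case *ii.)*. Ordinary point vortices conserve $h$ and $L$, so Eq. (20) forbids this clustering for them.

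By Eq. (A2), the velocity of a center is the point vortex velocity, which conserves $h$, plus a quadrupole term and $O(\epsilon^5)$. The quadrupole term contributes to $\dot h$ only expressions of the form (9), up to $O(\epsilon^6)$. Hence

$$\dot h\simeq0. \tag{21}$$

Choose $\theta_1<\theta_0$ so small that $d=\theta_1L_0$ makes the right-hand side of Eq. (20) exceed 1. While $d\ge\theta_1L_0$, Eqs. (19) and (21) bound the increase of both $I$ and $h$ by $C(L_0^{-2}+tL_0^{-6})$. For large $L_0$ and $t\le cL_0^6$, with $c$ small, this is less than 1. So $d$ cannot reach $\theta_1L_0$ before the time $cL_0^6$. *The exponent 6 in cases i.) and ii.) is therefore sharp.*

## VII. Interaction of rotor pairs and polygons

*i.) Two rotors:*

If $\Gamma_1+\Gamma_2=0$, conservation of linear impulse keeps $R=|z_{12}|$ exactly constant. Otherwise, with the center of vorticity at the origin,

$$I=\frac{\Gamma_1\Gamma_2R^2}{\Gamma_1+\Gamma_2},\qquad |S_1|=\frac{|\Gamma_2|}{\pi R^2},\qquad |S_2|=\frac{|\Gamma_1|}{\pi R^2}.$$

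We also have $\mu_1\Gamma_2+\mu_2\Gamma_1=(\Gamma_1+\Gamma_2)\mu_{12}$, where

$$\mu_{12}=\gamma\,\frac{\gamma^2+4(\Omega_1^2-\Omega_1\Omega_2+\Omega_2^2)}{(\gamma^2+4\Omega_1^2)(\gamma^2+4\Omega_2^2)}>0.$$

Eq. (19) then states that a quantity $X=R^2+O(R^{-2})$ obeys

$$X^2\dot X=-\pi^{-2}D_0^2(\Gamma_1+\Gamma_2)^2\mu_{12}\,[1+O(X^{-1})].$$

Separating variables, we obtain for any signs and any $\gamma>0$

$$R(t)^6=R_0^6-\frac{3}{\pi^2}(\Gamma_1+\Gamma_2)^2D_0^2\,\mu_{12}\,t+O(R_0^4). \tag{22}$$

This holds during the entire approach from $R_0$ down to a fixed multiple of $D_0$.

For strong damping $\mu_{12}\approx1/\gamma$, and the attraction is four times that of Eq. (1) with $a=1/2$. One factor of two comes from the nonuniform rotation in Eq. (10). The other arises because a rotor strains its partner with its total circulation $2\Gamma_j$. This second factor is present in the appendix of [6] but not in its two-rotor calculation.

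The simulations in [6] have $\gamma=5$ and $|\Omega_k|=8$, which is outside the strongly damped range. For a like-signed pair these values give $\mu_{12}=5/281$, compared with $1/\gamma=1/5$.

*ii.) Regular polygons:*

For equal circulations, the symmetry $z_k=\omega^kz$, $\zeta_k=\omega^k\zeta$ with $\omega=e^{2\pi i/N}$ is preserved by the dynamics. The numbers $(1-\omega^j)^{-1}$, $0<j<N$, are the roots of $x^N-(x-1)^N$, so their squares add up to $(N-1)(5-N)/12$. For $N\ne5$, the same integration gives for the radius $R=|z|$

$$R(t)^6=R_0^6-\tfrac43(N-1)^2(N-5)^2\mu\,\Omega^2\,t+O(R_0^4). \tag{23}$$

The pentagon is strain-free and is driven by the next multipole. For rotors starting at their rest length, appendix B gives

$$R(t)^{10}=R_0^{10}-\frac{18816}{5}\,\frac{\gamma\,\Omega^2}{\gamma^2+16\Omega^2}\,t+O(R_0^8). \tag{24}$$

In both cases all rotors gather into one cluster whose size is independent of $R_0$. The pentagon needs a time of order $R_0^{10}$, so the hypotheses in section VI cannot simply be dropped.

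## VIII. Conclusions

We have shown that vortex thinning in a dilute rotor system produces a scale-independent upscale flux, for any number of rotors and any signs. For generic like-signed circulations, the same mechanism forces clustering from every dilute initial state on the sharp time scale $L_0^6$.

The transfer is nonlocal, leading directly from the rotor size to the rotor spacing. The flux is of order $d^{-4}$, whereas by Eq. (21) the energy of the centers changes at a mean rate $O(d^{-6})$. Most of the transferred energy is thus removed again by the springs. Our results do not imply a $k^{-5/3}$ spectrum.

The proofs apply in the unbounded plane and end when two rotors come within a fixed multiple of $D_0$. They do not cover the later evolution of a cluster or the demixing of opposite signs. For $N\ge5$ identical rotors, it remains open whether every dilute state reaches distances of order $D_0$.

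## Appendix A: Multipole expansion

Inserting $U_k$ into the definition of $f_k$ gives

$$f_k=2i\xi_k\sum_{j\ne k}\Omega_j\sum_\pm\frac1{(z_{kj}\pm\zeta_j)^2-\zeta_k^2}. \tag{A1}$$

The inner sum equals $2z_{kj}^{-2}+2(\zeta_k^2+3\zeta_j^2)z_{kj}^{-4}+O(|z_{kj}|^{-6})$. Since $\sum_{j\neq k}|z_{kj}|^{-n}\le\epsilon^n$ for $n\ge2$, the first part of Eq. (7) follows.

In the same way,

$$\dot{\bar z}_k=\bar v_k-4i\sum_{j\ne k}\Omega_j\frac{\zeta_k^2+\zeta_j^2}{z_{kj}^3}+O(\epsilon^5),\qquad \bar v_k=-4i\sum_{j\ne k}\frac{\Omega_j}{z_{kj}}. \tag{A2}$$

This gives the second part of Eq. (7), with

$$\beta_{kj}=\frac{v_k-v_j}{z_{kj}}=4i\left[\frac{\Omega_j+\Omega_k}{|z_{kj}|^2}-\frac{\bar z_{kj}}{z_{kj}}\sum_{l\ne j,k}\frac{\Omega_l}{\bar z_{kl}\bar z_{jl}}\right].$$

The Cauchy–Schwarz inequality gives $\sum_l|z_{kl}z_{jl}|^{-1}\le\epsilon^2$. Hence $\beta_{kj}$ is slow of order 2, uniformly in $N$.

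## Appendix B: The pentagon

Put $u=\zeta/z$ and $F=e^{2\eta}f$. By Eq. (A1), $F$ is a holomorphic function of $u$ near zero. The roots of $x^5-(x-1)^5$ have the power sums $P_2=0$, $P_3=-1$ and $P_4=-4/5$. Therefore

$$F=4i\Omega\kappa\,u^4+O(u^6),\qquad \kappa=\sum_{j=1}^4\frac{1+3\omega^{2j}}{(1-\omega^j)^4}=4P_4-6P_3+3P_2=\frac{14}5.$$

The argument leading to Eq. (8), applied to $Y=R^4|\eta|$, now gives $\eta=O(R^{-4})$.

Under advection, ten equal vortices satisfy $\sum_\alpha w_\alpha\dot{\bar w}_\alpha=-90i\Omega$, and $\zeta\dot{\bar\zeta}=F-i\Omega$. Hence $z\dot{\bar z}=-8i\Omega-F$ exactly. Together with Eq. (4), this yields

$$\frac{dR^2}{dt}=-2\operatorname{Re}F,\qquad \frac{\dot u}u=i\nu+\bar F-(\gamma+2i\Omega)\eta+O(R^{-6}),\qquad \nu=\Omega\left(1-\frac8{R^2}\right).$$

Let $\cong$ denote equality up to $O(R^{-10})$ and the time derivative of a quantity $O(R^{-4})$. With $\Psi(u)=\int_0^uF(s)\,ds/s$ and $\dot\nu=O(R^{-8})$, we get

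$$0\cong\frac d{dt}\frac{\Psi}{i\nu}\cong F+\frac{|F|^2-(\gamma+2i\Omega)\eta F}{i\Omega}.$$

Next, $\dot F=4i\Omega F+O(R^{-6})$. Differentiating $F^2$ and $\eta F$ as in Eq. (11) gives $F^2\cong0$ and $\eta F\cong|F|^2/[2(\gamma-4i\Omega)]$. Consequently

$$\operatorname{Re}F\cong\frac1\Omega\operatorname{Im}[(\gamma+2i\Omega)\eta F]\cong\frac{3\gamma|F|^2}{\gamma^2+16\Omega^2}.$$

Since $|F|^2=16\Omega^2\kappa^2R^{-8}+O(R^{-10})$, a quantity $X=R^2+O(R^{-4})$ satisfies

$$X^4\dot X=-\frac{96\kappa^2\gamma\,\Omega^2}{\gamma^2+16\Omega^2}\,[1+O(X^{-1})].$$

Integration gives Eq. (24).
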